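# The contracting boundary and Gromov's four-point condition: a short proof of Murray's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Murray proved that a CAT(0) group with non-empty contracting boundary is hyperbolic as soon as that boundary is compact, locally compact or first countable. We give a short proof from the definitions. The largest four-point defect of a quadruple containing two given points turns out to be a pseudometric on any metric space. It is bounded exactly when the space is hyperbolic, and it is bounded along a CAT(0) geodesic exactly when the geodesic is contracting. The theorem follows by moving a pair of points far out along a contracting ray and applying the triangle inequality. The same tool gives short proofs of Murray's two dynamical theorems.

## 1. Introduction

Let $X$ be a proper CAT(0) space with base point $o$. We write $|xy|$ or $d(x,y)$ for distance. The visual boundary $\partial X$ is the set of geodesic rays from $o$ with the topology of pointwise convergence. It is compact and metrizable.

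Let $\gamma$ be a geodesic segment or ray, with nearest-point projection $\pi$, and let $D>0$. We call $\gamma$ *$D$-contracting* if
$$d(x,y)<d(x,\pi x)\ \Longrightarrow\ d(\pi x,\pi y)<D .$$
Let $\partial^D\subset\partial X$ be the subspace of $D$-contracting rays. The *contracting boundary* of Charney and Sultan [CS] is $\partial_cX=\bigcup_D\partial^D$ with the direct limit topology: a set is open if its intersection with every $\partial^D$ is open in $\partial^D$.

**Theorem A** (Murray [Mu, Theorem 5.1]). *Let $X$ be a proper CAT(0) space with a cocompact group of isometries, and suppose $\partial_cX\neq\emptyset$. The following are equivalent.*

1. *$X$ is Gromov hyperbolic.*
2. *$\partial_cX=\partial^D$ for some $D$.*
3. *The inclusion $\partial_cX\to\partial X$ is a homeomorphism.*
4. *$\partial_cX=\partial X$ as sets.*
5. *$\partial_cX$ is compact.*
6. *$\partial_cX$ is locally compact.*
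7. *$\partial_cX$ is metrizable.*
8. *$\partial_cX$ is first countable.*

Murray also assumes that the action is proper and that $|\partial_cX|>2$. We need neither assumption. The Euclidean plane shows that $\partial_cX\ne\emptyset$ is necessary.

### Previous proofs

Murray obtains a rank-one isometry from a theorem of Ballmann and Buyalo [BB] on the Tits boundary. He then uses its north–south dynamics on $\partial X$, the density of orbits in $\partial_cX$, the Flat Plane Theorem, and a series of estimates on contraction constants based on [BF].

Later work concerns the Morse boundary [Co], which agrees with $\partial_cX$ for CAT(0) spaces. Cordes and Durham [CD] proved that a finitely generated group with non-empty compact Morse boundary is hyperbolic; see also Liu [Li, Theorem 5.7]. Liu also extended Murray's dynamical theorems. Charney, Cordes and Sisto [CCS, §4] showed that if the Morse boundary of a group is not compact, then each stratum has empty interior in a larger one.

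Together with some point-set topology, these results give the shortest route I know in the literature from conditions 5–8 to hyperbolicity. That route rests on four inputs:

- the equivalence of the Morse and contracting properties [CS];
- the lemmas on finite and ideal triangles with two Morse sides [Co, CCM];
- Liu's convergence lemma for sequences of isometries;
- the compact case, as a separate theorem.

### What is new

The contribution is the proof, which uses none of the results above. It is built on a pseudometric $h\le d$ that I have not found in the literature. The triangle inequality for $h$ replaces the usual lemmas on perturbing contracting geodesics, concatenating them, and completing them to triangles. No rank-one isometries, boundary dynamics, flats, quasi-geodesics or ideal triangles are needed. All the non-trivial implications follow from one statement, Proposition 4, which also gives an explicit hyperbolicity constant.

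Apart from the theorems of Arzelà–Ascoli and Baire, the proof of Theorem A uses only two textbook facts about CAT(0) spaces [BH, II.2]:

- Projection to a geodesic is well defined and continuous.
- *(Convexity.)* For geodesics $c,c'$ starting at the same point, $d(c(t),c'(t))/t$ is non-decreasing in $t$.

Several ideas are borrowed. The triangle inequality for $h$ is Gromov's change-of-base-point argument [Gr], with its two error terms kept separate. Lemma 1(c) is a standard estimate, and (2) below is the standard bounded geodesic image argument (compare [ACGH, Theorem 7.1]). Cordes and Hume [CH] showed that Morse strata satisfy the four-point condition. Translating a geodesic and choosing the better of its two ends is a device from [Mu] and [CCS], and the focus on interiors of strata appears in [CCS].

Sections 2–4 prove Theorem A. Section 5, which is not needed for it, proves the dynamical theorems of [Mu].

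## 2. The pseudometric

To four points of a metric space we associate the *three sums*
$$|xy|+|zw|,\qquad |xz|+|yw|,\qquad |xw|+|yz| .$$
Let $\Delta(x,y,z,w)$ be half the difference between the two largest. It is symmetric in the four points. The space is *$\delta$-hyperbolic* if $\Delta\le\delta$ everywhere. For geodesic spaces this definition of hyperbolicity is equivalent to the one by slim triangles [BH, III.H.1.22].

Put $(x\cdot y)_w=\frac12(|xw|+|yw|-|xy|)$. Since
$$|xy|+|zw|=|xw|+|yw|+|zw|-2(x\cdot y)_w,$$
the number $\Delta(x,y,z,w)$ is the least constant for which
$$(x\cdot y)_w\ \ge\ \min\{(x\cdot z)_w,(z\cdot y)_w\}-\Delta(x,y,z,w)\tag{1}$$
holds for every ordering of $x,y,z$. Define
$$h(x,y)=\sup_{z,w}\Delta(x,y,z,w).$$
This function is invariant under isometries, and the space is $\delta$-hyperbolic if and only if $h\le\delta$.

**Lemma 1.** *In any geodesic metric space:*

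(a) *$h$ is a pseudometric and $h\le d$. In particular, $h$ is continuous.*

(b) *If $p\in[x,y]$, then $h(x,p)\le 2h(x,y)$.*

(c) *For all $p,x,y$, we have $d(p,[x,y])\le (x\cdot y)_p+2\min\{h(x,y),h(p,y)\}$.*

*Proof.* (a) If $y=x$, the two largest sums are equal. Replacing $y$ by $x$ changes each sum by at most $|xy|$. Hence $h\le d$.

For the triangle inequality, fix $u$ and take products at $u$. Rename $x,y,z,w$ as $a,b,c,e$, in an order such that $|ab|+|ce|$ is the largest sum and $(a\cdot c)$ is the largest of $(a\cdot c),(a\cdot e),(b\cdot c),(b\cdot e)$. By (1),
$$(a\cdot b)\ge (b\cdot c)-\Delta(a,b,c,u),\qquad (c\cdot e)\ge(a\cdot e)-\Delta(a,c,e,u).$$
When we add these, the distances to $u$ cancel and we get
$$|ab|+|ce|\le |bc|+|ae|+2\Delta(a,b,c,u)+2\Delta(a,c,e,u).$$
One of the triples $(a,b,c)$, $(a,c,e)$ contains $x$ while the other contains $y$. Therefore $\Delta(x,y,z,w)\le h(x,u)+h(u,y)$.

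(b) Take products at $x$ and put $\delta=h(x,y)$. For every $z$ we have $(p\cdot z)\le(y\cdot z)$ and $(p\cdot z)\le|xp|=(p\cdot y)$. Applying (1) to quadruples containing $x$ and $y$, we get for all $z,w$
$$
\begin{aligned}
(z\cdot w)&\ge\min\{(z\cdot y),(y\cdot w)\}-\delta\ \ge\ \min\{(z\cdot p),(p\cdot w)\}-\delta,\\
(p\cdot z)&\ge\min\{(p\cdot y),(y\cdot w),(w\cdot z)\}-2\delta\ \ge\ \min\{(p\cdot w),(w\cdot z)\}-2\delta .
\end{aligned}
$$
The second line also holds with $z,w$ exchanged, so $\Delta(x,p,z,w)\le2\delta$.

(c) Take $m\in[x,y]$ with $|xm|=(p\cdot y)_x$. The sums $|px|+|my|$ and $|py|+|mx|$ both equal $|xy|+(x\cdot y)_p$. The third sum, $|xy|+|pm|$, exceeds this value by at most $2\Delta(p,m,x,y)$. ∎

## 3. Contracting means bounded in $h$

From now on $X$ is a proper CAT(0) space.

**Lemma 2.** *Let $\gamma$ be a geodesic segment or ray.*

(a) *If $h\le\delta$ on $\gamma\times\gamma$, then $\gamma$ is $D$-contracting for every $D>10\delta$.*

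(b) *If $\gamma$ is $D$-contracting, then $h\le22D$ on $\gamma\times\gamma$.*

*Proof.* Let $x,y\in X$ have projections $p,q\in\gamma$.

(a) Lemma 1(c) gives $|xp|=d(x,[p,q])\le(p\cdot q)_x+2\delta$, that is, $|xq|\ge|xp|+|pq|-4\delta$. Adding the symmetric inequality gives
$$|xq|+|yp|\ge|xp|+|yq|+2|pq|-8\delta .$$
If $|xy|<|xp|$, the other two sums for $x,y,p,q$ are at most $|xp|+|yq|+|pq|$. Hence $|pq|-8\delta\le2\delta$.

(b) By continuity, $|xy|\le|xp|$ implies $|pq|\le D$. We first show:
$$\text{if } d([x,y],\gamma)\ge 2D,\text{ then } |pq|\le6D.\tag{2}$$
Since $|xy|\le|xp|+|pq|+|qy|$, we can cut $[x,y]$ into a first piece of length at most $|xp|$, a last piece of length at most $|qy|$, and at most $1+|pq|/(2D)$ pieces of length at most $2D$. The endpoints of each piece project to points at most $D$ apart. Thus $|pq|\le3D+|pq|/2$, which proves (2).

Next we show:
$$|xy|\ge|xp|+|py|-16D\qquad\text{if } |pq|>6D \text{ or } y\in\gamma.\tag{3}$$
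If $|pq|>6D$, then by (2) the segment $[x,y]$ has a first point $m$ within $2D$ of $\gamma$. Either $m=x$ or (2) applies to $[x,m]$. In both cases $|mp|\le8D$, and (3) follows from $|xy|=|xm|+|my|$. If instead $y=q$ and $|pq|\le6D$, then (3) follows from $|xy|\ge|xp|$.

Now let $u,v\in\gamma$, and consider
$$S_1=|uv|+|xy|,\qquad S_2=|ux|+|vy|,\qquad S_3=|uy|+|vx|.$$
Form $T_i$ from $S_i$ by replacing $x,y$ with $p,q$ and then adding $|xp|+|yq|$. Put $T=\max_iT_i$. The triangle inequality gives $S_i\le T_i\le T$. Two applications of (3) give $S_i\ge T_i-32D$ for $i=2,3$, and also for $i=1$ if $|pq|>6D$.

If $|pq|>6D$, we use that $u,v,p,q$ lie on a geodesic, so two of the $T_i$ equal $T$. If $|pq|\le6D$, the triangle inequality gives $T_2,T_3\ge T-2|pq|\ge T-12D$. In both cases two of the $S_i$ are at least $T-44D$. Hence $\Delta(u,v,x,y)\le22D$. ∎

For a ray $r\in\partial X$ put
$$H(r)=\sup_{t\ge0}h(o,r(t))\in[0,\infty].$$
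By Lemma 2 and the triangle inequality, **a set of rays lies in some $\partial^D$ if and only if $H$ is bounded on it.** In particular $\partial_cX=\{H<\infty\}$. Since $h$ is continuous, the sets $\{H\le R\}$ are closed in $\partial X$.

For points $p_n\in X$ and a ray $a\in\partial X$, write $p_n\to a$ if $|op_n|\to\infty$ and the segments $[o,p_n]$ converge pointwise to $a$.

**Lemma 3.**

(a) *$H$ is bounded on every compact subset of $\partial_cX$.*

(b) *Let $p_n\to a\in\partial_cX$, and let $r_n\in\partial X$ be rays with $H(r_n)$ and $d(p_n,r_n)$ bounded. Then $r_n\to a$ in $\partial_cX$.*

*Proof.* (a) Suppose that $r_n\in\partial_cX$ and $H(r_n)\to\infty$. Every subset of $\{r_n\}$ meets each $\partial^D$ in a finite set, and so is closed. Thus $\{r_n\}$ is infinite, closed and discrete, and cannot lie in a compact set.

(b) Suppose $d(p_n,r_n)\le C$, and put $L_n=|op_n|$. Then $d(p_n,r_n(L_n))\le2C$. By convexity, $r_n$ and $[o,p_n]$ are at most $2Ct/L_n$ apart at any time $t\le L_n$. So $r_n\to a$ in $\partial X$. This convergence takes place in a single $\partial^D$, hence also in $\partial_cX$. ∎

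## 4. Proof of Theorem A

Let $G$ act cocompactly on $X$ by isometries. Fix $\rho$ such that every $G$-orbit comes within $\rho$ of every point.

**Proposition 4.** *If $H\le R$ on a non-empty open set $U\subset\partial_cX$, then $X$ is $(8R+2\rho)$-hyperbolic.*

*Proof.* Fix a ray $a\in U$. Any two of its points are at $h$-distance at most $2R$.

*Step 1. For every $p\in X$ there is a ray $r\in\partial X$ with*
$$d(p,r)\le6R+\rho,\qquad H(r)\le2\big(h(o,p)+2R+\rho\big).\tag{4}$$

For each $k$, translate $a([0,2k])$ by an element of $G$ to a segment $[z_k,z_k']$ whose midpoint $m_k$ is within $\rho$ of $p$. By (1),
$$0=(z_k\cdot z'_k)_{m_k}\ge\min\{(o\cdot z_k)_{m_k},(o\cdot z'_k)_{m_k}\}-2R .$$
So we may name the endpoints so that $(o\cdot z_k)_{m_k}\le2R$.

Since $h(m_k,z_k)\le2R$, Lemma 1(c) shows that $[o,z_k]$ passes within $6R$ of $m_k$, hence within $6R+\rho$ of $p$. By Lemma 1(a) and (b), every point $v\in[o,z_k]$ satisfies
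$$h(o,v)\le2h(o,z_k)\le2\big(h(o,p)+\rho+2R\big).$$
As $|oz_k|\to\infty$, a subsequence of the segments $[o,z_k]$ converges to a ray. This ray satisfies (4).

*Step 2.* Let $x,y\in X$. Choose $g_n\in G$ with $d(g_nx,a(n))\le\rho$, and let $r_n$ be the ray given by Step 1 for $p=g_ny$.

The point $g_ny$ is within $\rho+|xy|$ of $a(n)$, so $h(o,g_ny)\le R+\rho+|xy|$. By (4), both $H(r_n)$ and $d(a(n),r_n)$ are bounded independently of $n$. Lemma 3(b) gives $r_n\to a$ in $\partial_cX$.

Hence $r_n\in U$ for some $n$. For this $n$ we have $H(r_n)\le R$, a bound that no longer depends on $x,y$. Since $g_nx$ is within $\rho$ of $a$ and $g_ny$ is within $6R+\rho$ of $r_n$,
$$h(x,y)=h(g_nx,g_ny)\le h(o,g_nx)+h(o,g_ny)\le(R+\rho)+(7R+\rho).\qquad∎$$

*Proof of Theorem A.* If $X$ is hyperbolic, then $h$ is bounded, so $\partial^D=\partial X$ for all large $D$. This gives conditions 2, 3 and 4. It also gives 5–8, because $\partial X$ is compact and metrizable.

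Conversely, 3 implies 4, 5 implies 6, and 7 implies 8. By Proposition 4, it remains to show that each of 2, 4, 6 and 8 provides a non-empty open subset of $\partial_cX$ on which $H$ is bounded.

- *Condition 2.* Take $\partial_cX$ itself.
- *Condition 4.* The closed sets $\{H\le n\}$ cover $\partial X$. By Baire's theorem one of them contains a non-empty open subset of $\partial X$. This subset is also open in $\partial_cX$.
- *Condition 6.* Apply Lemma 3(a) to a compact neighbourhood of a point.
- *Condition 8.* Let $U_1\supset U_2\supset\cdots$ be a base of open neighbourhoods at a point $a$. If $H$ were unbounded on every $U_n$, we could choose $r_n\in U_n$ with $H(r_n)>n$. Then $r_n\to a$, so $\{a,r_1,r_2,\dots\}$ would be compact, contradicting Lemma 3(a). ∎

The proof uses conditions 6 and 8 at only one point of $\partial_cX$. Together with Lemma 2(b), Proposition 4 also shows that if $\partial^D$ has non-empty interior in $\partial_cX$, then $X$ is $(176D+2\rho)$-hyperbolic.

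## 5. The dynamical theorems

An isometry $g$ sends $r\in\partial X$ to the ray $g_*r$ from $o$ that is asymptotic to $g\circ r$. This ray is the limit of the segments $[o,g(r(t))]$ as $t\to\infty$ [BH, II.8.2]. Lemma 1 gives
$$H(g_*r)\le2\big(h(o,go)+H(r)\big),\tag{5}$$
so $g_*$ preserves $\partial_cX$.

Write $p_n\to_c a$ if $p_n\to a$ and the segments $[o,p_n]$ are uniformly contracting. This is the meaning of convergence in $X\cup\partial_cX$ in [Mu]. By Lemmas 1(b) and 2, the second condition says exactly that $h(o,p_n)$ is bounded, and it forces $a\in\partial_cX$. The relation is unchanged if the $p_n$ are moved a bounded distance, so the choice of orbit in (a) below does not matter.

**Theorem B** (Murray [Mu, Theorems 4.1 and 4.2]). *Let $G$ act properly and cocompactly by isometries on a proper CAT(0) space $X$.*

(a) *Suppose $g_n\in G$ and $g_no\to_c a$. After passing to a subsequence, $g_n^{-1}o\to_c b$ for some $b\in\partial_cX$. Moreover, for every compact $K\subset\partial_cX\setminus\{b\}$ and every neighbourhood $U$ of $a$ in $\partial_cX$, we have $g_{n*}K\subset U$ for all large $n$.*

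(b) *If $G$ is not virtually cyclic, then every orbit in $\partial_cX$ is dense.*

*Proof.* (a) Put $x_n=g_n^{-1}o$. Then $d(o,x_n)=d(o,g_no)\to\infty$, and $h(o,x_n)=h(o,g_no)$ is bounded. Pass to a subsequence along which the segments $c_n=[o,x_n]$ converge to a ray $b$. Then $x_n\to_cb$.

By Lemma 3(a), $H\le R$ on $K$ for some $R$. By convexity, the open sets $\{r: d(b(T),r(T))>4R+1\}$ increase with $T$ and cover $K$. Fix $T$ such that one of them contains $K$. For all large $n$ and all $r\in K$ we then have $d(c_n(T),r(T))>4R$.

Let $t\ge T$ and take products at $o$. Applying (1) to two quadruples containing $o$ and $r(t)$ gives
$$T-2R>(c_n(T)\cdot r(T))\ge\min\{(c_n(T)\cdot x_n),\ (x_n\cdot r(t)),\ (r(t)\cdot r(T))\}-2R .$$
The first and last terms in the minimum equal $T$, so $(x_n\cdot r(t))<T$. By Lemma 1(c), the segment $[x_n,r(t)]$ passes within $T+2R$ of $o$. Applying $g_n$ and letting $t\to\infty$, we get $d(g_no,g_{n*}r)\le T+2R$.

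By (5) and Lemma 3(b), $g_{n*}r_n\to a$ in $\partial_cX$ for every sequence $r_n\in K$. This proves (a).

(b) Given $a\in\partial_cX$, choose $g_n\in G$ with $d(g_no,a(n))\le\rho$. Then $g_no\to_ca$. By (a), along a subsequence, $g_{n*}r\to a$ for every $r\in\partial_cX$ with at most one exception. Hence every orbit with at least two points is dense.

It remains to show that if $G$ fixes some $r\in\partial^D$, then $G$ is virtually cyclic. We use the usual Busemann character argument. The function $\beta(x)=\lim_{t\to\infty}(d(x,r(t))-t)$ is 1-Lipschitz and satisfies $\beta(r(t))=-t$. Busemann functions of asymptotic rays differ by a constant [BH, II.8.20]. Hence $\beta(gx)=\beta(x)+\chi(g)$ for a homomorphism $\chi:G\to\mathbb R$.

Let $g\in G$. The ray $g\circ r$ is asymptotic to $r$, so its projection to $r$ is unbounded. By (2), it comes within $2D$ of $r$. The function $t\mapsto d(g(r(t)),r)$ is convex [BH, II.2.5] and bounded, hence non-increasing. So for every large $t$ there is an $s$ with $d(g(r(t)),r(s))\le2D$. Applying $\beta$ gives $|s-t|\le2D+|\chi(g)|$. Therefore
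$$d(g(r(t)),r(t))\le4D+|\chi(g)|\qquad\text{for all large }t.$$

Thus, for any finite subset of $\chi^{-1}([-1,1])$, there is a point that each of its elements moves by at most $4D+1$. By cocompactness, the subset can be conjugated into $\{g: d(o,go)\le4D+1+2\rho\}$, which is a fixed finite set by properness. So $\chi^{-1}([-1,1])$ is finite. Hence $\chi$ has finite kernel and discrete image, and $G$ is virtually cyclic. ∎

## References

[ACGH] G. Arzhantseva, C. Cashen, D. Gruber, D. Hume, *Characterizations of Morse quasi-geodesics via superlinear divergence and sublinear contraction*, Doc. Math. 22 (2017).

[BB] W. Ballmann, S. Buyalo, *Periodic rank one geodesics in Hadamard spaces*, Contemp. Math. 469 (2008).

[BF] M. Bestvina, K. Fujiwara, *A characterization of higher rank symmetric spaces via bounded cohomology*, Geom. Funct. Anal. 19 (2009).

[BH] M. Bridson, A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.

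[CCM] R. Charney, M. Cordes, D. Murray, *Quasi-Möbius homeomorphisms of Morse boundaries*, Bull. Lond. Math. Soc. 51 (2019).

[CCS] R. Charney, M. Cordes, A. Sisto, *Complete topological descriptions of certain Morse boundaries*, Groups Geom. Dyn. 17 (2023); arXiv:1908.03542.

[CS] R. Charney, H. Sultan, *Contracting boundaries of CAT(0) spaces*, J. Topol. 8 (2015).

[Co] M. Cordes, *Morse boundaries of proper geodesic metric spaces*, Groups Geom. Dyn. 11 (2017).

[CD] M. Cordes, M. G. Durham, *Boundary convex cocompactness and stability of subgroups of finitely generated groups*, Int. Math. Res. Not. (2019); arXiv:1607.08899.

[CH] M. Cordes, D. Hume, *Stability and the Morse boundary*, J. Lond. Math. Soc. 95 (2017).

[Gr] M. Gromov, *Hyperbolic groups*, in *Essays in Group Theory*, MSRI Publ. 8, Springer, 1987.

[Li] Q. Liu, *Dynamics on the Morse boundary*, arXiv:1905.01404.

[Mu] D. Murray, *Topology and dynamics of the contracting boundary of cocompact CAT(0) spaces*, Pacific J. Math. 299 (2019), 89–116; arXiv:1509.09314.
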